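# The incompressible limit of non-isentropic MHD without decay of the entropy, on the whole lifespan of the limit flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low Mach number limit of non-isentropic magnetohydrodynamics with zero magnetic diffusivity, for ill-prepared data with entropy variations of order one. In $\mathbb R^3$ we remove the Métivier–Schochet decay hypothesis on the entropy, and in $\mathbb R^2$ we weaken it. The compressible solutions exist and converge on the whole lifespan of the limit flow, and the convergence is global in space. The estimates are uniform in the viscosity, which may vanish, so the result also covers the Euler equations. In the ideal case we assume that the entropy has one extra derivative along the magnetic field, and we show that this assumption cannot be dropped.

## 1. Introduction

Let $d\in\{2,3\}$, $0<\epsilon\le1$ and $D_t=\partial_t+u\cdot\nabla$. The unknown $U=(S,q,u,H)$ solves, in $\mathbb R^d$,

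$$
\begin{aligned}
&D_tq+\epsilon^{-1}a^{-1}\operatorname{div}u=\epsilon\beta_0\Phi, && rD_tu+\epsilon^{-1}\nabla q=F:=F_H+F_\mu,\\
&D_tS=\epsilon^2\beta_1\Phi, && D_tH=H\cdot\nabla u-H\operatorname{div}u,\quad \operatorname{div}H=0,
\end{aligned}\tag{1.1}
$$

where

$$F_H=H\cdot\nabla H-\tfrac12\nabla|H|^2,\quad F_\mu=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\quad \Phi=2\mu|\mathbb Du|^2+\lambda(\operatorname{div}u)^2 .$$

Here $\mathbb Du$ is the symmetric gradient, and $a>0$, $r>0$, $\beta_0$, $\beta_1$ are smooth functions of $(S,\epsilon q)\in\mathbb R^2$. The system of Jiang, Ju and Li [JJL1] is the case $\beta_0=0$. The entropy at infinity is normalized to $0$, and the viscosities may depend on $\epsilon$.

With $\rho(S)=r(S,0)$, the limit system is

$$
\begin{aligned}
&\rho(\bar S)(\partial_tv+v\cdot\nabla v)+\nabla\pi=\bar H\cdot\nabla\bar H+\bar\mu\Delta v,\qquad \operatorname{div}v=\operatorname{div}\bar H=0,\\
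&\partial_t\bar H+v\cdot\nabla\bar H=\bar H\cdot\nabla v,\qquad \partial_t\bar S+v\cdot\nabla\bar S=0 .
\end{aligned}\tag{1.2}
$$

### Previous results

Theorem 1.1 of [JJL1] assumes that $\mu^\epsilon\to\bar\mu>0$ and that the data are bounded in $H^s$, $s\ge4$. It gives a uniform $H^s$ bound on a short interval $[0,T]$. It gives convergence in $L^2(0,T;H^{s'}_{\rm loc})$, $s'<s$, provided that

$$|S_0^\epsilon(x)|\le C|x|^{-1-\delta},\qquad|\nabla S_0^\epsilon(x)|\le C|x|^{-2-\delta}.\tag{1.3}$$

Condition (1.3) comes from the theorem of Métivier and Schochet [MS] for the Euler equations. It, or its analogue for the temperature, is kept in the extensions to exterior domains and heat-conducting fluids [A1, A2, JJLX] and to ideal MHD [JJL2]. It is also kept in the recent work of Ju, Wang and Zhang [JWZ] on ideal MHD in a half-space. All these convergence results are local in space and hold on a short time interval.

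Convergence on long intervals is known for isentropic flows and for entropy variations of size $O(\epsilon)$; see for example [FKM, LNW]. In those cases the leading acoustic operator has constant coefficients. See also [MW] for a Strichartz approach to ideal MHD, and [OY] for bounded domains with small temperature variations.

### Results

We write $\|\cdot\|$ and $\|\cdot\|_m$ for the $L^2$ and $H^m$ norms. Let $\mathbb P$ be the Leray projection. Let $\Pi_S$ be the orthogonal projection onto divergence-free fields in $L^2(\rho(S)dx)$. Thus $w=\Pi_Su$ is characterized by $\operatorname{div}w=0$ and $\mathbb P(\rho(S)(u-w))=0$.

Fix $M\ge1$ and an integer $s$. We always assume

$$0\le\mu^\epsilon\le M,\qquad 0\le\mu^\epsilon+\lambda^\epsilon\le M\mu^\epsilon,\qquad\operatorname{div}H_0^\epsilon=0 .$$

We use the following hypotheses.

- **(H1)** $s\ge3$ and $\|U_0^\epsilon\|_s+\sqrt{\mu^\epsilon}\,\|S_0^\epsilon\|_{s+1}+\|H_0^\epsilon\cdot\nabla S_0^\epsilon\|_s\le M$. The middle term is omitted if $\mu^\epsilon=0$.
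- **(H1′)** $s\ge4$, $\mu^\epsilon\ge1/M$ and $\|U_0^\epsilon\|_s\le M$.
- **(H2)** As $\epsilon\to0$, $\mu^\epsilon\to\bar\mu\ge0$ and $(S_0^\epsilon,\Pi_{S_0^\epsilon}u_0^\epsilon,H_0^\epsilon)\to(S_0,v_0,H_0)$ in $L^2$.
- **(H3)** (only for $d=2$) $\nabla^2S_0\in L^{3/2}$, and $|S_0|\le f_1+f_2$ with $f_1\in L^{3/2}$, $f_2$ bounded and $f_2=o(1/|x|)$ at infinity.

A *regular solution* of (1.2) on $[0,T]$ is a solution in $L^\infty(0,T;H^3)\cap{\rm Lip}([0,T];L^2)$ with $\nabla\pi\in L^\infty(0,T;L^2)$. Let $T^*$ be the supremum of those $T$ for which one exists with data $(S_0,v_0,H_0)$.

**Theorem 1.** *Assume (H1) or (H1′), and (H2). If $d=2$, assume also (H3). Then $T^*>0$ and the regular solution $(\bar S,v,\bar H)$ is unique. For every $T<T^*$ there are $\epsilon_0,K>0$ such that, for $\epsilon\le\epsilon_0$, system (1.1) has a unique solution $U^\epsilon\in C([0,T];H^s)$, and $\sup_{[0,T]}\|U^\epsilon\|_s\le K$. As $\epsilon\to0$,*

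$$(S^\epsilon,\Pi_{S^\epsilon}u^\epsilon,H^\epsilon)\to(\bar S,v,\bar H)\quad\text{in }C([0,T];H^{s'}(\mathbb R^d)),\quad s'<s,\tag{1.4}$$

$$(q^\epsilon,u^\epsilon-v)\to0\quad\text{in }L^p(0,T;W^{1,\infty}(\mathbb R^d)),\quad p<\infty.\tag{1.5}$$

*There is also $T_0(M)>0$ such that existence and the uniform bound hold on $[0,T_0]$ without (H2) and (H3), with $\epsilon_0$ and $K$ depending only on $M$.*

Hypothesis (H1′) is the setting of [JJL1], and the convergence stated there follows from (1.4), (1.5) and the uniform bound. The improvements are as follows.

1. **Decay.** In $\mathbb R^3$, (1.3) is removed and nothing replaces it. In $\mathbb R^2$, (H3) is strictly weaker than (1.3). Indeed, (1.3) gives $\nabla S_0\in L^{6/5}$, and $\|\nabla^2S_0\|_{L^{3/2}}^2\le C\|\nabla S_0\|_{L^{6/5}}\|\nabla^3S_0\|$. On the other hand, (H3) requires no pointwise decay rate.
2. **Lifespan.** The lower limit of the compressible lifespans is at least $T^*$. For example, if $v_0=H_0=0$ they tend to infinity, however large the acoustic data and the entropy are.
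3. **Topology.** The convergence is global in space. The acoustic part of the data need not converge.
4. **Viscosity and regularity.** Under (H1), the viscosity may vanish or tend to zero at any rate, and $s=3$ is allowed.

For the Euler equations, (H1) says only that the data are bounded in $H^s$. So items 1–3 also improve [MS] in dimensions two and three. To my knowledge they are new even in that case.

The last term in (H1) cannot be omitted.

**Theorem 2.** *Let $\mu=\lambda=0$, let $s\ge3$ be an integer, and suppose $\partial_Sr(0,0)\ne0$, as for an ideal gas. There are $\epsilon_n\to0$ and data $U_0^n\in C_c^\infty$, bounded in $H^s$, whose solutions satisfy $\|U^n(t_n)\|_s\ge n$ at some time $t_n\le1/n$.*

In particular, the uniform $H^4$ bound in Theorem 1.1 of the arXiv version of [JJL2], which assumes only $H^4$-bounded data, does not hold as stated. Theorem 1 applies to such data with $s=3$.

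I do not know whether (H3) can be removed. The exponent $3/2$ is optimal in the spectral theorem that we use [IJ, KT].

**Sources of the methods.** The acoustic derivatives and the weighted vorticity in Section 4 come from [MS]. The propagation of the regularity of $H\cdot\nabla S$ comes from [JWZ]. The RAGE theorem was used for local acoustic decay by Feireisl [F]. Section 6 uses Chemin–Lerner norms and a corrector in the spirit of the effective viscous flux.

### Standard tools

We write $\operatorname{curl}u=(\partial_iu_j-\partial_ju_i)_{i<j}$. We use the Gagliardo–Nirenberg inequality

$$\|\partial^{\alpha_1}f_1\cdots\partial^{\alpha_n}f_n\|\le C\sum_i\|f_i\|_m\prod_{j\ne i}\|f_j\|_{L^\infty},\qquad\textstyle\sum|\alpha_j|\le m,\tag{1.6}$$

and the product rule

$$H^i\cdot H^j\subset L^2\quad\text{for integers }i,j\ge0\text{ with }i+j\ge2.\tag{1.7}$$

For fixed parameters, (1.1) is symmetric hyperbolic if $\mu=0$ and hyperbolic–parabolic if $\mu>0$. By the classical theory [Ma, VH, K], data in $H^m$, $m\ge3$, give a unique maximal solution, continuous in $H^m$. It continues as long as its $H^3$ norm stays bounded. Solutions bounded in $H^3$ depend continuously on their data in $L^2$.

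As an operator on $L^2$, $\Pi_S$ is locally Lipschitz in $S\in L^\infty$. If $S\in H^s$, it is bounded on $H^j$ for $0\le j\le s$. This follows by induction on $j$ from $\operatorname{div}w=0$ and $\rho\operatorname{curl}w=\operatorname{curl}(\rho u)-\nabla\rho\wedge w$.

## 2. Acoustic decay, uniformly in space

For $V=(q,u)$ put $LV=(\operatorname{div}u,\nabla q)$. In this section $S\in H^3$ is fixed, and

$$E={\rm diag}(a(S,0),r(S,0)I),\qquad A=E^{-1}L.$$

On the domain $\{V\in L^2:LV\in L^2\}$, the operator $A$ is skew-adjoint for $\langle V,V'\rangle_E=\int EV\cdot\overline{V'}$. Let $A_*$ be the operator with $S=0$, and let $c_*=(a(0,0)r(0,0))^{-1/2}$.

We use the following case of a theorem of Koch and Tataru [KT, Theorem 3].

> Let $\mathcal W=\mathcal W_1+\mathcal W_2$, where $\mathcal W_1\in L^{(d+1)/2}(\mathbb R^d)$ and $\mathcal W_2$ is bounded and $o(1/|x|)$. Then $-\Delta-\mathcal W$ has no $H^1$ eigenfunction with a positive eigenvalue.

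**Lemma 2.1.** *If $d=3$, or if $d=2$ and $S$ satisfies (H3), then $A$ has no nonzero eigenvalue.*

*Proof.* Suppose $AV=i\omega V$ with $\omega\ne0$. Then $q\in H^1$ and $\operatorname{div}(r^{-1}\nabla q)+\omega^2aq=0$. Put $f=r^{-1/2}$ and $\phi=fq\in H^1$. Then

$$-\Delta\phi-\mathcal W\phi=\omega^2c_*^{-2}\phi,\qquad\mathcal W=\omega^2(ar-c_*^{-2})-\Delta f/f.$$

We have $|\mathcal W|\le C(|S|+|\nabla S|^2+|\nabla^2S|)$. For $d=3$ this gives $\mathcal W\in L^2=L^{(d+1)/2}$. For $d=2$, (H3) and $\nabla S\in L^3$ give the required splitting. Hence $q=0$, and then $V=0$. ∎

For $\psi\in H^1(\mathbb R^d;\mathbb C^{1+d})$ let $\psi_y=\psi(\cdot-y)$ and

$$|V|_\psi=\sup_{y\in\mathbb R^d}|\langle V,L\psi_y\rangle_{L^2}|.$$

The next lemma is a RAGE theorem with the supremum over translations inside the time average.

**Lemma 2.2.** *If $A$ has no nonzero eigenvalue, then for every $\psi\in H^1$,*

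$$\lim_{\ell\to\infty}\ \sup_{\|V\|_E\le1}\ \frac1\ell\int_0^\ell|e^{-\tau A}V|_\psi\,d\tau=0 .$$

*Proof.* By density we may assume $\psi\in C_c^\infty$. Put $f_y=A\psi_y$, so that

$$\langle e^{-\tau A}V,L\psi_y\rangle_{L^2}=\langle V,e^{\tau A}f_y\rangle_E .$$

For $\mathcal Y\subset\mathbb R^d$, let $\delta_{\mathcal Y}(\ell)$ be the supremum in the statement with $y$ restricted to $\mathcal Y$. Set

$$\mathcal K_{\mathcal Y}(\tau)=\sup_{y,y'\in\mathcal Y}|\langle e^{\tau A}f_y,f_{y'}\rangle_E|.$$

This function is bounded and even.

The functions $\tau\mapsto\langle V,e^{\tau A}f_y\rangle_E$ are equicontinuous. So the integral of the supremum of their moduli is approximated by $\langle V,\int_0^\ell\zeta(\tau)e^{\tau A}f_{y(\tau)}d\tau\rangle_E$, with step functions $y(\tau)\in\mathcal Y$ and $|\zeta(\tau)|=1$. Applying Cauchy–Schwarz and expanding the square gives

$$\delta_{\mathcal Y}(\ell)^2\le\frac2\ell\int_0^\ell\mathcal K_{\mathcal Y}(\tau)\,d\tau.\tag{2.1}$$

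*The region $|y|\le R$.* Each $f_y$ is orthogonal to $\ker A$, so its spectral measure has no atoms. By Wiener's theorem, the Cesàro means of $|\langle e^{\tau A}f_y,f_{y'}\rangle_E|$ tend to $0$. The set $\{f_y:|y|\le R\}$ is compact in $L^2$, so a finite net gives the same conclusion for $\mathcal K_{\{|y|\le R\}}$. Thus $\delta_{\{|y|\le R\}}(\ell)\to0$ for every $R$.

*The region $|y|>R$.* Let $\mathcal K_*$ be the function $\mathcal K_{\mathbb R^d}$ for the operator $A_*$. The symbol of $A_*$ has eigenvalues $0$ and $\pm ic_*|\xi|$, and $A_*\psi$ has no component in the kernel. Hence

$$\mathcal K_*(\tau)=\sup_y\Big|\sum_\pm\int e^{iy\cdot\xi\pm ic_*\tau|\xi|}m_\pm(\xi)\,d\xi\Big|,\qquad m_\pm\in L^1.$$

Approximate $m_\pm$ in $L^1$ by functions in $C_c^\infty(\mathbb R^d\setminus0)$. The dispersive estimate for the free wave equation then gives $\mathcal K_*(\tau)\to0$, because $d\ge2$.

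The free wave $e^{\tau A_*}A_*\psi_y$ is supported within distance $C+c_*|\tau|$ of $y$, and $S\to0$ at infinity. By Duhamel's formula, for fixed $\tau$,

$$\|e^{\tau A}f_y-e^{\tau A_*}A_*\psi_y\|\to0\quad\text{as }|y|\to\infty.$$

So $\limsup_{R\to\infty}\mathcal K_{\{|y|>R\}}(\tau)\le\mathcal K_*(\tau)$.

Given $\eta>0$, choose $\ell_0$ with $\frac2{\ell_0}\int_0^{\ell_0}\mathcal K_*<\eta^2$. By (2.1) there is $R$ with $\delta_{\{|y|>R\}}(\ell_0)\le\eta$. Cover $[0,\ell]$ by intervals of length $\ell_0$ and use that $e^{-\tau A}$ is a unitary group. This gives $\delta_{\{|y|>R\}}(\ell)\le2\eta$ for all $\ell\ge\ell_0$.

Adding the two regions proves the lemma. ∎

## 3. Convergence of bounded solutions

Say that $Z=(S,w,H)\in{\rm Lip}([0,T];L^2)$, with $w$ and $H$ divergence-free, solves (1.2) *with residual $f$* if the three evolution equations hold with the components of $f$ added to their right sides. The momentum equation is understood after applying $\mathbb P$.

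**Lemma 3.1.** *Let $Z_1,Z_2$ have residuals $f_1,f_2$, and suppose $\|Z_i(t)\|_3\le K$. Then*

$$\sup_{[0,T]}\|Z_1-Z_2\|^2\le C(K,T)\Big(\|(Z_1-Z_2)(0)\|^2+\int_0^T(\|f_1\|+\|f_2\|)\,dt\Big).$$

*Proof.* Write $\rho_i=\rho(S_i)$ and $(S',w',H')=Z_1-Z_2$. If $f_2^w$ is the momentum component of $f_2$, then

$$\partial_tw_2=\Pi_{S_2}\big[-w_2\cdot\nabla w_2+\rho_2^{-1}(H_2\cdot\nabla H_2+\bar\mu\Delta w_2+f_2^w)\big].$$

Therefore $\dot w_2:=\partial_tw_2+w_2\cdot\nabla w_2=O_{H^2}(1)+\bar\mu\,O_{H^1}(1)+O_{L^2}(\|f_2\|)$. By (1.7),

$$\Big|\int(\rho_1-\rho_2)\dot w_2\cdot w'\Big|\le C\|S'\|(\|w'\|+\bar\mu\|\nabla w'\|)+C\|f_2\|.$$

Now differentiate $e=\int(|S'|^2+\rho_1|w'|^2+|H'|^2)$, using $w_1$ as the transport field. The terms $w'\cdot(H_1\cdot\nabla H')+H'\cdot(H_1\cdot\nabla w')$ integrate to zero. Viscosity contributes $-2\bar\mu\|\nabla w'\|^2$, which absorbs the gradient above. Every other term is bounded by $Ce$ or by $C\|f_i\|$, since the $Z_i$ are bounded in $W^{1,\infty}\cap L^2$. Gronwall's lemma concludes the proof. ∎

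In particular, regular solutions are unique.

**Proposition 3.2.** *Assume (H2), and (H3) if $d=2$. Let $U^\epsilon$ be a sequence of solutions on $[0,T]$, with $\epsilon\to0$ and $\|U^\epsilon(t)\|_3\le K$. Then (1.2) has a regular solution on $[0,T]$ with data $(S_0,v_0,H_0)$, and (1.4), (1.5) hold with $s=3$.*

*Proof.* By uniqueness of the limit, we may pass to subsequences.

*Step 1: the entropy.* The functions $S^\epsilon$ are uniformly Lipschitz in $(t,x)$. Integration along characteristics gives

$$|S^\epsilon(t,x)|\le\sup_{|y-x|\le CT}|S_0^\epsilon(y)|+C\epsilon^2,$$

and $S_0^\epsilon\to S_0$ uniformly. So, along a subsequence, $S^\epsilon\to S_*$ uniformly on $[0,T]\times\mathbb R^d$, and $u^\epsilon\rightharpoonup u_*$ weakly-$*$ in $L^\infty H^3$. By interpolation, $\nabla S^\epsilon$ also converges uniformly. Hence

$$\partial_tS_*+u_*\cdot\nabla S_*=0,\qquad S_*(0)=S_0,\qquad\|S_*(t)\|_3\le K.$$

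If $d=2$, each $S_*(t)$ satisfies (H3). Indeed, the flow of $u_*$ is bi-Lipschitz with bounded displacement, so it preserves the second condition in (H3). For the first condition, integrate along the flow the inequality

$$|(\partial_t+u_*\cdot\nabla)\nabla^2S_*|\le C|\nabla^2S_*|+C|\nabla^2u_*||\nabla S_*|.$$

Its last term is bounded in $L^2\cdot L^6\subset L^{3/2}$.

Thus, in both dimensions, Lemmas 2.1 and 2.2 apply to the operator $A_t$ associated with $S_*(t)$, for every $t$.

*Step 2: freezing the coefficients.* Let $V^\epsilon=(q^\epsilon,u^\epsilon)$. Fix $t<T$ and $\ell>0$. By (1.1) and Step 1, $(\partial_\tau+A_t)V^\epsilon(t+\epsilon\tau)\to0$ in $L^2$, uniformly for $\tau\in[0,\ell]$. Therefore

$$\sup_{0\le\tau\le\ell}\|V^\epsilon(t+\epsilon\tau)-e^{-\tau A_t}V^\epsilon(t)\|\to0.$$

Fix $\psi\in H^1$. Put $h_\epsilon(t)=|V^\epsilon(t)|_\psi$, extended by $0$ for $t>T$, and

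$$g_\ell(t)=\limsup_{\epsilon\to0}\frac1\ell\int_0^\ell h_\epsilon(t+\epsilon\tau)\,d\tau .$$

These functions are uniformly bounded. By Lemma 2.2, $g_\ell(t)\to0$ as $\ell\to\infty$, for each $t$. Fubini's theorem gives

$$\int_0^Th_\epsilon\le C\epsilon\ell+\int_0^T\frac1\ell\int_0^\ell h_\epsilon(t+\epsilon\tau)\,d\tau\,dt.$$

Let $\epsilon\to0$ using Fatou's lemma, and then let $\ell\to\infty$ using dominated convergence. We obtain

$$\int_0^T|V^\epsilon|_\psi\,dt\to0.\tag{3.1}$$

*Step 3: the fast part.* We now drop the superscript $\epsilon$. Split $(q,(I-\mathbb P)u)$ smoothly into the frequency ranges $|\xi|\lesssim1/R$, $|\xi|\gtrsim R$, and the rest. By Bernstein's inequalities, the first two pieces are $O(KR^{-1/2})$ in $W^{1,\infty}$.

We have $q=\Delta^{-1}\operatorname{div}\nabla q$ and $(I-\mathbb P)u=\nabla\Delta^{-1}\operatorname{div}u$. So each component of the remaining piece, or of its gradient, evaluated at $y$, has the form $\langle V,L\psi_y\rangle$ with $\psi$ a Schwartz function. Thus (3.1) gives

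$$(q,(I-\mathbb P)u)\to0\quad\text{in }L^1W^{1,\infty}.$$

Put $\rho=\rho(S)$, $w=\Pi_Su$ and $z=u-w$. The projection $\Pi_S$ annihilates $\rho^{-1}$ times any gradient, so

$$w-\mathbb Pu=\Pi_S\big[(1-\rho(0)/\rho)(I-\mathbb P)u\big].$$

Hence $\|w-\mathbb Pu\|\le C\|S\|\,\|(I-\mathbb P)u\|_{L^\infty}$. By interpolation, $w-\mathbb Pu\to0$ in $L^1H^{s'}$ for $s'<3$. Therefore

$$(q,z)\to0\quad\text{in }L^1W^{1,\infty}.\tag{3.2}$$

*Step 4: the slow part.* Write $\rho/r=1+\epsilon g$, where $|g|\le C|q|$. Differentiating $\mathbb P(\rho z)=0$ in time and using (1.1), we get

$$\mathbb P(\rho\,\partial_tw)=\mathbb P\big[z\,\partial_t\rho-\rho\,u\cdot\nabla u-g\nabla q+\epsilon gF+H\cdot\nabla H\big]+\mu^\epsilon\Delta\mathbb Pu .$$

Substitute $u=w+z$ in the convection term and in the equations for $S$ and $H$. Then $Z^\epsilon=(S,w,H)$ solves (1.2) with a residual satisfying

$$\|f^\epsilon\|\le C\big(\epsilon+|\mu^\epsilon-\bar\mu|+\|(q,z)\|_{W^{1,\infty}}+\|w-\mathbb Pu\|_2\big).$$

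The right side tends to $0$ in $L^1(0,T)$. By Lemma 3.1, $Z^\epsilon$ is Cauchy in $C([0,T];L^2)$, and hence in $C([0,T];H^{s'})$ for $s'<3$.

Passing to the limit, with the momentum equation solved for $\partial_tw$ as in Lemma 3.1, we obtain a regular solution. This proves (1.4). Finally, (1.5) follows from (1.4), (3.2) and the uniform $W^{1,\infty}$ bound. ∎

## 4. A tame estimate, uniform in the viscosity

To reach $T^*$, we need a Sobolev bound that depends only on quantities that converge by Proposition 3.2. In this section, $U$ is a solution in $C([0,T];H^\infty)$ whose data satisfy (H1).

### Auxiliary unknowns

Put $\mathfrak a(S,p)=\int_0^pa(S,p')\,dp'$ and $\beta_2=a\beta_0+\beta_1\partial_S\mathfrak a$. Define $\Sigma$, $\sigma=(\sigma_1,\sigma_2)$ and $\theta$ by

$$D_t\Sigma=0,\quad\Sigma(0)=S_0;\qquad D_t\sigma_i=\epsilon\beta_i\Phi,\quad\sigma_i(0)=0;\qquad\theta=e^{\epsilon\sigma_2-\mathfrak a(S,\epsilon q)}H\cdot\nabla\Sigma .$$

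Then $S=\Sigma+\epsilon\sigma_1$. Direct computation gives

$$D_t(\epsilon\sigma_2-\mathfrak a)=\operatorname{div}u,\qquad D_t(H\cdot\nabla\Sigma)=-(H\cdot\nabla\Sigma)\operatorname{div}u,$$

so $D_t\theta=0$. Consequently

$$\|(\Sigma,\theta)(t)\|_{W^{1,\infty}}\le C(M)\exp\Big(C\int_0^t\|\nabla u\|_{L^\infty}\Big).\tag{4.1}$$

Set

$$W=(\Sigma,\theta,\sigma,q,u,H),\qquad Y=(\Sigma,\epsilon\sigma,\epsilon q),\qquad B(t)=\|W(t)\|_{W^{1,\infty}}.$$

All coefficients in (1.1) are smooth functions of $Y$, and $\|W(0)\|_s\le C(M)$.

**Proposition 4.1.** *There are an exponent $\kappa=\kappa(s)\ge1$ and a function $\Gamma$ with the following property. If $\epsilon\|W\|_s\le1$ on $[0,T]$ and*

$$\sup_{[0,T]}\|\Sigma\|_2+\int_0^T(1+B)^\kappa dt\le\Lambda,\tag{4.2}$$

*then $\sup_{[0,T]}\|W\|_s\le\Gamma(M,\Lambda)$.*

*Proof.* Constants $C,c_0>0$ depend only on $M$ and $\Lambda$. The letter $P$ denotes $C(1+B)^m$ with $m$ depending only on $s$. We take $\kappa$ to be the largest exponent that occurs. By (4.1), $\|Y\|_{W^{1,\infty}}\le C$.

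For $k\ge1$, let $\mathcal R_k$ denote any finite sum of monomials

$$f(Y)\,\partial^{\alpha_1}W_{i_1}\cdots\partial^{\alpha_n}W_{i_n},\qquad n\ge1,\quad\sum_j(|\alpha_j|-1)_+\le k-1,$$

where $f$ is smooth, with bounds uniform in the parameters. In $\mathcal R_0$, all $\alpha_j$ are zero. By the Leibniz rule, and by (1.6) applied to $\nabla W$,

$$\nabla\mathcal R_k\subset\mathcal R_{k+1},\qquad\mathcal R_j\mathcal R_k\subset\mathcal R_{j+k-1}\ \ (j,k\ge1),\qquad\|\mathcal R_k\|\le P\|W\|_k.\tag{4.3}$$

The equations give $D_tY\in\mathcal R_1$.

From now on, $E={\rm diag}(a,rI)$ and $c=(ar)^{-1/2}$ are evaluated at $(S,\epsilon q)$. We keep the notation $A=E^{-1}L$ and $V=(q,u)$. Since $L$ is skew-adjoint and $\|\Phi\|\le P\mu\|\nabla u\|$,

$$\frac d{dt}\big(\|E^{1/2}V\|^2+\|(\Sigma,\theta,\sigma,H)\|^2\big)+\mu\|\nabla u\|^2\le P\|W\|^2 .$$

Thus $\|W\|\le C$. We proceed by induction. Let $1\le k\le s$ and assume $\|W\|_{k-1}\le C$. Put

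$$X^2=1+\|W\|_k^2+\mu\|\Sigma\|_{k+1}^2,\qquad N=\sqrt\mu\,\|\nabla^{k+1}u\|.$$

*Step 1: the energy.* Let $D^m=\Delta^{m/2}$ for even $m$ and $D^m=\nabla\Delta^{(m-1)/2}$ for odd $m$, acting componentwise. Write $\tilde f=D^{k-1}f$. The extra index present when $k-1$ is odd is summed in all products. With $r_0=\rho(\Sigma)$, define

$$\Omega=\sqrt r\,c^kr_0^{-1}D^{k-1}\operatorname{curl}(r_0u),$$

$$\mathcal E=\|E^{1/2}A^kV\|^2+\|\Omega\|^2+\|c^k\nabla\tilde H\|^2+\|\nabla^k(\Sigma,\theta,\sigma)\|^2+\mu\|\nabla^{k+1}\Sigma\|^2 .$$

The operator $A$ exchanges the scalar and vector components. So $E^{1/2}A^k(q,0)$ and $E^{1/2}A^k(0,u)$ occupy different components. The first has leading part $\sqrt a\,c^kD^kq$. The second has the form $\mathcal T\operatorname{div}u$, where $\mathcal T$ is an operator of order $k-1$ with leading part $\sqrt r\,c^kD^{k-1}$. More precisely,

$$\mathcal T\operatorname{div}u=\sqrt r\,c^k\operatorname{div}\tilde u+\mathcal R_{k-1},\qquad\Omega=\sqrt r\,c^k\operatorname{curl}\tilde u+G+\mathcal R_{k-1},\tag{4.4}$$

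where $G$ is a sum of terms $f(Y)\,u\,\partial^k\Sigma$.

Every non-leading term of $E^{1/2}A^kV$ and $\Omega$, including $G$, has the form $Q_j\,\partial^{k-j}V$ with $1\le j\le k$. Here $Q_j$ is $f(Y)$ times a product of derivatives of $Y$ of total order $j$. We have $\|Q_1\|_{L^\infty}\le C$ and $\|Q_j\|_{k-j}\le C\|Y\|_k\le C(1+\|\Sigma\|_k)$. There are three cases.

- If $j=1$, the term is bounded in $L^2$ by the induction hypothesis.
- If $k\ge3$, it is bounded by $C(1+\|\Sigma\|_k)$, by (1.7) and the induction hypothesis.
- If $j=k=2$, it is bounded by $C\|V\|_{L^\infty}\le C_\eta+\eta\|V\|_2$ for any $\eta>0$, by (4.2).

The leading parts control $\nabla^kq$ and $\nabla^ku$, and $\mathcal E$ contains $\|\nabla^k\Sigma\|^2$. Therefore

$$X^2\le C(1+\mathcal E),\qquad\mathcal E(0)\le C.\tag{4.5}$$

*Step 2: the differentiated equations.* Call a function *negligible* if its $L^2$ norm is at most $P(X+N)$. Besides $\mathcal R_k$, the following terms are negligible:

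$$\mu f(Y)\,\partial^iu\,\partial^{k+2-i}u\quad(1\le i\le k+1),\qquad\mu f(Y)\,\partial^iY\,\partial^{k+2-i}u\quad(1\le i\le k).$$

For the factors $u$ and $\Sigma$, apply (1.6) to $\nabla u$ and $\nabla\Sigma$. For the factors $\epsilon\sigma$ and $\epsilon q$, use $H^{s-i}\cdot H^{i-1}\subset L^2$ and $\epsilon\|W\|_s\le1$.

Consider any operator of order $k$ composed of derivatives and multiplications by functions of $Y$. By the preceding list, it maps $\Phi$ to a negligible function. When it is applied to $F$, every term in which a derivative falls on a coefficient is negligible.

The commutator $[D_t,A]$ has the form $\mathcal R_1\nabla$. Hence (4.3) gives

$$(D_t+\epsilon^{-1}A)A^kV=A^k(\epsilon\beta_0\Phi,r^{-1}F)+\mathcal R_k.\tag{4.6}$$

Next, $r_0/r=1+\epsilon g$ with $g\in\mathcal R_0$, and $D_tr_0=0$. Thus

$$D_t(r_0u)=-\epsilon^{-1}\nabla q-g\nabla q+(r_0/r)F.$$

The curl of the first term vanishes, and $\operatorname{curl}(g\nabla q)=\nabla g\wedge\nabla q\in\mathcal R_1$. So $D_t\Omega-r^{-1/2}c^k\operatorname{curl}\tilde F$ is negligible. By (1.6), $D_t\nabla^k(\Sigma,\theta,\sigma)$ and $\sqrt\mu\,D_t\nabla^{k+1}\Sigma$ are negligible as well.

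Write $\simeq$ for equality up to $O(PX(X+N))$. The singular term in (4.6) contributes nothing to the energy, and we obtain

$$\tfrac12\mathcal E'\simeq\int r^{-1/2}c^k\big(\operatorname{div}\tilde F\cdot\mathcal T\operatorname{div}u+\operatorname{curl}\tilde F\cdot\Omega\big)+\int c^{2k}\nabla\tilde H:D_t\nabla\tilde H.\tag{4.7}$$

*Step 3: the remainders in (4.4).* We have $\|\tilde F_H\|\le PX$ and $\|\tilde F_\mu\|\le C\sqrt\mu\,N$. After one integration by parts, the terms $\mathcal R_{k-1}$ therefore contribute $\simeq0$ to (4.7). The same holds for the pairing of $G$ with $\operatorname{curl}\tilde F_\mu$, because $\sqrt\mu\,\|G\|_1\le PX$.

For the Lorentz force, $\operatorname{curl}\tilde F_H=H\cdot\nabla\operatorname{curl}\tilde H+\mathcal R_k$. Since $H\cdot\nabla\Sigma=f(Y)\theta\in\mathcal R_0$,

$$H\cdot\nabla\partial^k\Sigma=\partial^k(H\cdot\nabla\Sigma)+\mathcal R_k\in\mathcal R_k .$$

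Thus $\|H\cdot\nabla G\|\le PX$. Integrating by parts along $H$ shows that the pairing of $G$ with $\operatorname{curl}\tilde F_H$ is also $\simeq0$.

For the leading parts we use the identity

$$\operatorname{div}f\operatorname{div}y+\operatorname{curl}f\cdot\operatorname{curl}y-\nabla f:\nabla y=\operatorname{div}(f\operatorname{div}y-f\cdot\nabla y)$$

with $f=\tilde F$ and $y=\tilde u$. It turns (4.7) into

$$\tfrac12\mathcal E'\simeq\int c^{2k}\big(\nabla\tilde F:\nabla\tilde u+\nabla\tilde H:D_t\nabla\tilde H\big).$$

*Step 4: cancellation.* Put $y=\partial_l\tilde u$ and $h=\partial_l\tilde H$. Modulo $\mathcal R_k$,

$$\partial_l\tilde F_H=H\cdot\nabla h-\nabla(H\cdot h),\qquad D_th=H\cdot\nabla y-H\operatorname{div}y .$$

Multiply these right sides by $y$ and $h$ respectively, and add. The sum is $\operatorname{div}\big(H(h\cdot y)-y(H\cdot h)\big)$, whose integral against $c^{2k}$ is $\simeq0$.

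The viscous term is

$$\int c^{2k}\nabla\tilde F_\mu:\nabla\tilde u\simeq-\int c^{2k}\big(\mu|\nabla^2\tilde u|^2+(\mu+\lambda)|\nabla\operatorname{div}\tilde u|^2\big)\le-c_0N^2 .$$

Thus $\mathcal E'+c_0N^2\le PX(X+N)$. By (4.5), $\mathcal E'\le P(1+\mathcal E)$. Gronwall's lemma and (4.2) give $X\le C$, which completes the induction. ∎

## 5. Proof of Theorem 1 under (H1)

*Reduction to smooth data.* Let $J_\delta$ be a standard mollifier, with $0<\delta\le\epsilon$. The data $J_\delta U_0^\epsilon$ satisfy (H2) with the same limit. They also satisfy (H1), with $M$ replaced by a constant depending only on $M$.

Only the last term of (H1) needs checking. For $g=\partial^\alpha S_0^\epsilon$ with $|\alpha|=s$, and $H=H_0^\epsilon$,

$$J_\delta H\cdot\nabla J_\delta g=J_\delta(H\cdot\nabla g)+[H\cdot\nabla,J_\delta]g+(J_\delta H-H)\cdot\nabla J_\delta g .$$

The three terms are bounded in $L^2$ by (H1), by Friedrichs' lemma, and by $\|J_\delta H-H\|_{L^\infty}\le C\delta$, respectively. The other terms in the Leibniz expansion are bounded by (1.6).

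It suffices to prove existence and the bound for these data, uniformly in $\delta\le\epsilon$. Letting $\delta\to0$ at fixed $\epsilon$ then bounds the original solution, and the continuation principle extends it to $[0,T]$. So we enlarge $M$ and work with smooth data.

*The bootstrap.* Given $\Lambda$, choose $K$ larger than both $\Gamma(M,\Lambda)$ and the bound for $\|W(0)\|_s$. Let $\epsilon\le1/K$. Let $T_\epsilon\le T$ be the largest time up to which the solution exists with $\|W\|_s\le K$.

If $T_\epsilon<T$, then $\|W(T_\epsilon)\|_s=K$. By Proposition 4.1, it follows that $T_\epsilon=T$ whenever (4.2) holds on $[0,T_\epsilon]$.

*Short times.* Take $\Lambda=M+2$. On $[0,T_\epsilon]$ we have $\|\Sigma(t)\|_2\le M+CK^2t$ and $B\le CK$. So (4.2) holds if $T=T_0(M)$ is small. This proves the last assertion of Theorem 1. Proposition 3.2 then gives $T^*\ge T_0$.

*Any $T<T^*$.* Let $\bar K=\sup_{[0,T]}\|(\bar S,v,\bar H)\|_3$. Suppose that $T_\epsilon<T$ along a sequence $\epsilon\to0$, $\delta\le\epsilon$. We may assume $T_\epsilon\to T_1$.

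Proposition 3.2 applies on $[0,T']$ for every $0<T'<T_1$. By uniqueness, the limit is $(\bar S,v,\bar H)$. On the remaining interval $[T',T_\epsilon]$, $B$ is bounded, and $\Sigma$ and $\bar S$ are uniformly Lipschitz in time with values in $H^2$. (If $T_1=0$, take $T'=0$.) Also $\|\sigma\|=O(\epsilon)$, so $\sigma\to0$ in $W^{1,\infty}$ by interpolation. Hence, whatever the value of $K$,

$$\sup_{[0,T_\epsilon]}\|\Sigma-\bar S\|_2+\int_0^{T_\epsilon}\|(\sigma,q,u-v,H-\bar H)\|_{W^{1,\infty}}^\kappa dt\to0 .$$

Combine this with (4.1). The upper limit of the left side of (4.2) on $[0,T_\epsilon]$ is then at most a number $\Lambda_0(M,\bar K,T)$ that is *independent of $\Lambda$ and $K$*.

Choose $\Lambda=\Lambda_0+1$ from the start. Then (4.2) holds far along the sequence, so $T_\epsilon=T$, a contradiction.

This proves existence and the uniform $H^s$ bound on $[0,T]$. Proposition 3.2 and interpolation give (1.4) and (1.5). ∎

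## 6. Proof of Theorem 1 under (H1′)

Hypothesis (H1′) implies (H1) with index $s-1\ge3$ and a larger $M$. By Section 5, the solutions with mollified data are bounded in $H^{s-1}$ on $[0,T]$. It remains to bound them in $H^s$. The difficulty is that the weighted vorticity contains $\nabla^sS$, which viscosity does not smooth.

Put $k=s$. We use the notation of Section 4, now with $W=U$ and $Y=(S,\epsilon q)$. Formulas (4.3), (4.6) and the first formula in (4.4) remain valid. Constants may depend on $M$, $T$ and the $H^{k-1}$ bound, so $P\le C$. Set

$$X=1+\|U\|_k,\quad N_1=\epsilon\|\nabla^{k+1}u\|,\quad N_2=\|\nabla^k\operatorname{div}u\|,\quad I(t)=1+\int_0^tX^2 .$$

We prove that $X(t)^2\le CI(t)$. Gronwall's lemma then finishes the proof.

*Step 1: a crude parabolic bound.* For $y=\partial^\alpha u$ with $|\alpha|=k-1$,

$$\partial_ty=r^{-1}\big(\mu\Delta y+(\mu+\lambda)\nabla\operatorname{div}y\big)+O_{L^2}(X/\epsilon).$$

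Test this with $-\Delta y$. Since $\Delta y-\nabla\operatorname{div}y$ is divergence-free,

$$\int r^{-1}\nabla\operatorname{div}y\cdot\Delta y\ge-C\|\nabla y\|\|\nabla^2y\|.$$

It follows that $\int_0^tN_1^2\le CI(t)$.

*Step 2: the acoustic part.* Consider an operator of order $k-1$ composed of derivatives and multiplications by functions of $Y$. It differs from its leading part by a bounded map $H^{k-2}\to L^2$. This follows from (1.7), since $Y$ is bounded in $H^{k-1}$ and $k-2\ge2$.

We have $\operatorname{div}(r^{-1}F)=(2\mu+\lambda)r^{-1}\Delta\operatorname{div}u+O_{H^{k-2}}(X)$. Hence

$$\mathcal T\operatorname{div}(r^{-1}F)=(2\mu+\lambda)r^{-1/2}c^k\Delta\operatorname{div}\tilde u+O_{L^2}(X+N_2)+O_{H^{-1}}(X).$$

By (4.4), $\|\mathcal T\operatorname{div}u\|\le CX$ and $\|\mathcal T\operatorname{div}u\|_1\le C(X+N_2)$. The energy estimate for (4.6) therefore gives

$$\frac d{dt}\|E^{1/2}A^kV\|^2+c_0N_2^2\le CX(X+N_1+N_2).$$

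Applying the remark at the start of this step to $A^{k-1}E^{-1}$ acting on $LV$, we conclude that

$$\|\nabla^kq(t)\|^2+\|\nabla^{k-1}\operatorname{div}u(t)\|^2+\int_0^tN_2^2\le CI(t).\tag{6.1}$$

*Step 3: the coefficients.* Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks, and put

$$[f]_t^2=\sum_j\sup_{[0,t]}\|\Delta_jf\|^2 .$$

We use the commutator estimate [BCD, Lemma 2.100]:

$$\sum_j\|[\Delta_j,b]\nabla f\|^2\le C\|\nabla b\|_2^2\,\|f\|^2.\tag{6.2}$$

The equations give $\|D_t\nabla^kY\|\le C(X+N_1+N_2)$. Apply the $L^2$ transport estimate to each block and sum using (6.2). This yields

$$[\nabla^kY]_t^2\le CI(t).\tag{6.3}$$

Multiplication by $b\in L^\infty_tW^{1,\infty}$ is bounded for $[\,\cdot\,]_t$. Indeed, it is bounded on $H^1$ and $H^{-1}$, so $\|\Delta_jb\Delta_l\|_{L^2\to L^2}\le C2^{-|j-l|}$.

*Step 4: the vorticity.* Put $\omega=\operatorname{curl}\tilde u$ and $\zeta=D^{k-1}\operatorname{curl}(ru)$. Then

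$$\omega=r^{-1}\zeta+h+\mathcal R_{k-1},$$

where $h$ is a sum of terms $f(Y)\,u\,\partial^kY$. By Step 3, $[h]_t^2\le CI(t)$.

Since $\partial_t(ru)=-\epsilon^{-1}\nabla q+F_\mu+\mathcal R_1$,

$$\partial_t\zeta=\mu\Delta\omega+\operatorname{div}\mathcal R_k=\mu\operatorname{div}(r^{-1}\nabla\zeta)+\mu\Delta h+\operatorname{div}\mathcal R_k.\tag{6.4}$$

Apply $\Delta_j$, test with $\Delta_j\zeta$, and use (6.2):

$$\frac d{dt}\|\Delta_j\zeta\|^2+c_04^j\|\Delta_j\zeta\|^2\le C4^j\|\Delta_jh\|^2+b_j(t)X^2,\qquad b_j\ge0,\quad\sum_jb_j\le C.$$

Integrating gives

$$\|\Delta_j\zeta(t)\|^2\le\|\Delta_j\zeta(0)\|^2+C\sup_{[0,t]}\|\Delta_jh\|^2+\int_0^tb_jX^2 .$$

Summing over $j$, and using $\|\mathcal R_{k-1}\|\le C$, we get $\|\zeta(t)\|^2+\|\omega(t)\|^2\le CI(t)$.

*Step 5: the magnetic field.* The current $J=\operatorname{curl}\tilde H$ satisfies

$$D_tJ=H\cdot\nabla\omega+O_{L^2}(X+N_2).$$

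Put $\phi=\mu^{-1}(\Delta-1)^{-1}\zeta$. Then $\|\phi\|_1\le C$ and $\|\phi\|_2\le CX$. The first equality in (6.4) gives $\partial_t\phi=\omega+O_{H^1}(X)$. Hence

$$\|D_t(J-H\cdot\nabla\phi)\|\le C(X+N_2),$$

and so $\|J(t)\|^2\le CI(t)$.

Together with (6.1), (6.3), Step 4 and $\operatorname{div}H=0$, this gives $X^2\le CI$. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

The mechanism is a resonance. A sound wave and an entropy ripple of wavelength $\epsilon$ together drive an Alfvén wave.

Put $\varpi=r(0,0)^{-1/2}$ and $\gamma=\partial_S(1/r)(0,0)\ne0$. Fix a divergence-free $H_0\in C_c^\infty$ equal to $e_1$ on the unit ball $B_1$. Fix a real nonzero $\chi\in C_c^\infty(B_1)$ with support so small that $\widehat{\chi^2}$ has no zero on the sphere $c_*|\xi|=\varpi$. For real $q_0\in C_c^\infty$ with $\|q_0\|_s\le1$, take

$$U_0^\epsilon=\big(\epsilon^s\chi\cos(x_1/\epsilon),\ q_0,\ 0,\ H_0\big).$$

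These data are bounded in $H^s$, independently of $\epsilon$ and $q_0$.

Fix $n$, $\ell$ and $q_0$. Suppose that, along a sequence $\epsilon\to0$, the solutions exist on $[0,\epsilon\ell]$ and satisfy $\|U\|_s\le n$ there. We show that this is impossible for suitable $\ell$ and $q_0$.

*Step 1: the leading-order flow.* Use the time $\tau=t/\epsilon\in[0,\ell]$. The equations give

$$S\to0,\qquad H\to H_0,\qquad(q,u)\to(q^0,u^0):=e^{-\tau A_*}(q_0,0).$$

The convergence is uniform in $\tau$ with values in $L^2$. By interpolation it also holds in $H^{s-1}$ and in $W^{1,\infty}$. Moreover, $q^0=\cos(c_*\tau\sqrt{-\Delta})\,q_0$.

*Step 2: the top derivatives.* Set

$$\varsigma=\partial_1^sS,\qquad\omega=\partial_1^{s-1}(\partial_1u_2-\partial_2u_1),\qquad J=\partial_1^{s-1}(\partial_1H_2-\partial_2H_1).$$

Let $\mathsf D=\partial_\tau+\epsilon u\cdot\nabla$. Up to errors $O_{L^2}(\epsilon)$,

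$$
\begin{aligned}
\mathsf D\varsigma&=0,\\
\mathsf D\omega&=\epsilon r^{-1}H\cdot\nabla J-\partial_1^{s-1}\big[\partial_S(r^{-1})(\partial_1S\,\partial_2q-\partial_2S\,\partial_1q)\big],\\
\mathsf DJ&=\epsilon H\cdot\nabla\omega-\epsilon(H_2\partial_1-H_1\partial_2)\partial_1^{s-1}\operatorname{div}u .
\end{aligned}
$$

The differentiated bracket equals

$$\gamma\big(\varsigma\,\partial_2q^0-\partial_2\partial_1^{s-1}S\;\partial_1q^0\big)+o(1)\quad\text{in }L^1_{\rm loc}.$$

Indeed, each of its other terms is the product of a function bounded in $L^2$ and a factor $\partial^\alpha S$ with $|\alpha|\le s-1$, which tends to $0$ in $L^2$.

For a family $f$ bounded in $L^\infty L^2$, let $f^\sharp$ be the weak-$*$ limit of $e^{-ix_1/\epsilon}f$ along a subsequence. If $b\to b^0$ uniformly and $\nabla b$ is bounded, integration by parts gives

$$e^{-ix_1/\epsilon}\,\epsilon b\,\partial_lf\to i\delta_{l1}b^0f^\sharp\quad\text{in the sense of distributions.}$$

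Applied to the identity $\epsilon\partial_1(\partial_2\partial_1^{s-1}S)=\epsilon\partial_2\varsigma$, this shows that $(\partial_2\partial_1^{s-1}S)^\sharp=0$.

Now pass to the limit in the weak form of the three equations, including their initial data. On $(0,\ell)\times B_1$, with $\mathsf D^0=\partial_\tau+iu_1^0$, we obtain

$$\mathsf D^0\varsigma^\sharp=0,\qquad\mathsf D^0\omega^\sharp=i\varpi^2J^\sharp-\gamma\,\partial_2q^0\,\varsigma^\sharp,\qquad\mathsf D^0J^\sharp=i\omega^\sharp .$$

The initial values are $\varsigma^\sharp=i^s\chi/2$ and $\omega^\sharp=J^\sharp=0$. Solving these ordinary differential equations gives

$$|(\omega^\sharp+\varpi J^\sharp)(\ell,x)|=\tfrac12|\gamma\chi(x)|\,\Big|\int_0^\ell e^{-i\varpi\tau}\partial_2q^0(\tau,x)\,d\tau\Big|.$$

The left side has $L^2(B_1)$ norm at most $Cn$. By Cauchy–Schwarz and Plancherel's theorem,

$$\Big|\int m_\ell(\xi)\,\xi_2\,\hat q_0(\xi)\,\overline{\widehat{\chi^2}(\xi)}\,d\xi\Big|\le C_1n,\qquad m_\ell(\xi)=\int_0^\ell e^{-i\varpi\tau}\cos(c_*\tau|\xi|)\,d\tau,\tag{7.1}$$

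where $C_1$ is independent of $n$, $\ell$ and $q_0$.

*Step 3: resonance.* On the shell $\big|c_*|\xi|-\varpi\big|\le1/\ell$ we have $|m_\ell|\ge\ell/4-1/\varpi$. The shell has measure comparable to $1/\ell$. By duality, for large $\ell$, the supremum of the left side of (7.1) over the admissible $q_0$ is at least

$$c_0\big\|\langle\xi\rangle^{-s}m_\ell\,\xi_2\,\widehat{\chi^2}\big\|\ge c_1\sqrt\ell .$$

Given $n$, we can therefore choose $\ell$ and $q_0$ that violate (7.1). For this choice and every sufficiently small $\epsilon$, the solution cannot exist on $[0,\epsilon\ell]$ with $\|U\|_s\le n$. By the continuation principle, its $H^s$ norm exceeds $n$ at some time $t\le\epsilon\ell$. Choosing such an $\epsilon=\epsilon_n\le1/(n\ell)$ completes the proof. ∎
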